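\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
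\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\orh}{\overline{\rho}}
\newcommand{\ot}{\overline{\vartheta}}
\newcommand{\wt}{\widetilde}
\newcommand{\rd}{\,{\rm d}}

\title[A compressible fluid and a damped plate]{A short proof of strong
well-posedness for a compressible heat conducting fluid coupled to a damped plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maity and Takahashi proved that the compressible Navier--Stokes--Fourier system,
coupled to a clamped and structurally damped plate, has a unique strong solution in an
$L^p$--$L^q$ setting. It is local in time for large data and global for data near a
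constant state. We give a shorter proof of both theorems, for the same exponents and
data. The nonlinear estimates are reduced to one product lemma. The local solution is
built on a fixed time interval, by stopping the Lagrangian flow. For the global
solution we add the limit state to the unknowns, and the linear analysis then comes
down to one Fredholm argument. No $\cR$-bound for the coupled operator and no decay
theorem for compressible flows is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns a viscous, heat conducting gas in a container, one wall of which is
an elastic plate. At rest the gas fills a smooth bounded domain $\mf\subset\R^3$ with
outer normal $n$. The plate occupies $\Gamma_S=\ms\times\{0\}\subset\partial\mf$, where
$\ms\subset\R^2$ is a smooth bounded domain with outer normal $n_S$, and $n=e_3$ on
$\Gamma_S$. The remaining wall $\Gamma_0=\partial\mf\setminus\overline{\Gamma_S}$ does
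not move. A vertical displacement $\eta$ brings the plate to
$\Gamma_S(\eta)=\{(s,\eta(s))\,;\,s\in\ms\}$. When this surface does not meet
$\Gamma_0$, we write $\mf(\eta)$ for the domain enclosed by
$\Gamma_0\cup\overline{\Gamma_S(\eta)}$.

The density $\wt\rho$, velocity $\wt v$, temperature $\wt\vartheta$ and displacement
$\eta$ obey
\begin{equation}\label{sys}
\begin{dcases}
\partial_t\wt\rho+\div(\wt\rho\,\wt v)=0 &\text{in }\mf(\eta(t)),\\
\wt\rho\,(\partial_t\wt v+(\wt v\cdot\nabla)\wt v)-\div\mathbb T=0
   &\text{in }\mf(\eta(t)),\\
c_v\wt\rho\,(\partial_t\wt\vartheta+\wt v\cdot\nabla\wt\vartheta)
   -\kappa\Delta\wt\vartheta=\mathbb T:\nabla\wt v &\text{in }\mf(\eta(t)),\\
\partial_{tt}\eta+\Delta_s^2\eta-\Delta_s\partial_t\eta
   =-\big(\mathbb T|_{\Gamma_S(\eta)}[-\nabla_s\eta,1]^\top\big)\cdot e_3
   &\text{in }\ms,
\end{dcases}
\end{equation}
together with
\begin{equation}\label{bc}
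\begin{gathered}
\wt v(t,s,\eta(t,s))=\partial_t\eta(t,s)e_3\ \ (s\in\ms),\qquad
\wt v=0\ \text{ on }\Gamma_0,\\
\partial_{\wt n}\wt\vartheta=0\ \text{ on }\partial\mf(\eta(t)),\qquad
\eta=\nabla_s\eta\cdot n_S=0\ \text{ on }\partial\ms,
\end{gathered}
\end{equation}
\begin{equation}\label{ic}
(\wt\rho,\wt v,\wt\vartheta,\eta,\partial_t\eta)|_{t=0}
=(\wt\rho^0,\wt v^0,\wt\vartheta^0,\eta_1^0,\eta_2^0).
\end{equation}
Here $\wt n$ is the outer normal of the moving domain, the index $s$ marks derivatives
on $\ms$, and
\[
\mathbb T=\bS(\nabla\wt v)-\wt\pi I_3,\qquad
\bS(M)=\mu(M+M^\top)+\alpha(\tr M)I_3,\qquad
\wt\pi=R_0\wt\rho\,\wt\vartheta+\pi_0 .
\]
The constants $R_0$, $c_v$, $\kappa$, $\mu$ and $\alpha+\frac23\mu$ are positive, and
$\pi_0\in\R$. With $\mathbb D$ the symmetric gradient, we have
$\mathbb T:\nabla\wt v=2\mu|\mathbb D\wt v|^2+\alpha(\div\wt v)^2-\wt\pi\div\wt v$.

Weak solutions for compressible fluids bounded by shells are constructed in
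\cite{BS18,BS23}, and the stability of linearized flow--plate models is studied in
\cite{Chu,AG}. Local strong solutions are known for a damped beam \cite{Mitra}, for a
wave equation \cite{MRT}, for Navier slip conditions \cite{BDN}, and for a heat
conducting fluid inside a shell, with smoother data \cite{BN}. For
\eqref{sys}--\eqref{ic}, local and small data global well-posedness in $L^p$--$L^q$
spaces are due to Maity and Takahashi \cite{MT}. We know of no other proof of their two
theorems, and our purpose is to give a simpler one. The simplifications are the
following.
\begin{itemize}
\item All variable coefficients lie in one Banach algebra. This replaces the term by
term estimates in \cite[\S3.3, \S4.5]{MT} and those imported there from \cite{HMTT}.
\item The local problem is solved on the fixed interval $(0,1)$. We never have to
follow how trace, product or maximal regularity constants depend on the existence time.
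\item The $\cR$-sectoriality of the coupled operator \cite[\S4.2]{MT} is not needed, and
one index computation replaces the two constructions of its resolvent in
\cite[\S4.3]{MT}.
\item The part of the solution that does not decay is described by three real numbers.
This removes the decomposition of \cite[\S4.4]{MT}, its time differentiated system, and
its use of the decay theorem of Enomoto and Shibata \cite{ES}.
\end{itemize}

\subsection{Notation}
Throughout the paper,
\begin{equation}\label{pq}
2<p<\infty,\qquad 3<q<\infty,\qquad \frac1p+\frac1{2q}\neq\frac12 .
\end{equation}
Normal derivatives of the initial velocities and temperature have a trace in the case
\begin{equation}\label{C}\tag{C}
\frac1p+\frac1{2q}<\frac12 .
\end{equation}
We use the same symbol for spaces of scalar, vector and matrix functions. Besov spaces
are defined by real interpolation of Sobolev spaces. For $I=(0,T)$ with $T\leq\infty$,
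and $\Omega=\mf$ or $\ms$, let
\begin{align*}
W^{1,2}_{p,q}(I;\Omega)&=L^p(I;W^{2,q}(\Omega))\cap W^{1,p}(I;L^q(\Omega)),\\
W^{2,4}_{p,q}(I;\ms)&=L^p(I;W^{4,q}(\ms))\cap W^{1,p}(I;W^{2,q}(\ms))
   \cap W^{2,p}(I;L^q(\ms)),\\
\cG(I)&=F^{\sigma}_{p,q}(I;L^q(\partial\mf))\cap L^p(I;W^{1-1/q,q}(\partial\mf)),
   \qquad \sigma=\tfrac12-\tfrac1{2q}.
\end{align*}
The Lizorkin--Triebel space $F^\sigma_{p,q}$ on $I$ is defined by restriction from
$\R$. In case \eqref{C} its elements are continuous in time, and ${}_0\cG$ consists of
the $g\in\cG$ with $g(0)=0$. Otherwise ${}_0\cG=\cG$. On $\R_+=(0,\infty)$, a subscript
$\beta$ on a function space means that $e^{\beta t}f$ belongs to that space.

Functions on the moving domain are measured in Lagrangian coordinates, as in \cite{MT}.
Let $X^0:\overline\mf\to\overline{\mf(\eta_1^0)}$ be the diffeomorphism of
Section~\ref{sec:cov}, and set
\begin{equation}\label{lag}
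\partial_tX=\wt v(t,X),\quad X(0)=X^0,\qquad
(\rho,v,\vartheta)(t,y)=(\wt\rho,\wt v,\wt\vartheta)(t,X(t,y)).
\end{equation}
A \emph{strong solution on $[0,T]$} is a solution of \eqref{sys}--\eqref{ic} such that
\begin{equation}\label{class}
\rho\in W^{1,p}(0,T;W^{1,q}(\mf)),\qquad v,\vartheta\in W^{1,2}_{p,q}((0,T);\mf),\qquad
\eta\in W^{2,4}_{p,q}((0,T);\ms),
\end{equation}
and such that, at every time, $\Gamma_0\cap\Gamma_S(\eta(t))=\emptyset$, $\rho(t)>0$ on
$\overline\mf$, and $X(t)$ is a $C^1$-diffeomorphism of $\overline\mf$ onto
$\overline{\mf(\eta(t))}$. It is \emph{global} if this holds for every finite $T$.

Finally, $\phi$ is the deflection of the plate under a unit load:
\begin{equation}\label{phi}
\Delta_s^2\phi=1\ \text{ in }\ms,\qquad
\phi=\nabla_s\phi\cdot n_S=0\ \text{ on }\partial\ms,\qquad\text{so that}\quad
\int_\ms\phi=\int_\ms|\Delta_s\phi|^2>0 .
\end{equation}

\subsection{Statement of the main results}
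We assume that the data have the regularity
\begin{equation}\label{d1}
\begin{gathered}
\eta_1^0\in B^{4-2/p}_{q,p}(\ms),\qquad \eta_2^0\in B^{2-2/p}_{q,p}(\ms),\qquad
\wt v^0,\wt\vartheta^0\in B^{2-2/p}_{q,p}(\mf(\eta_1^0)),\\
\wt\rho^0\in W^{1,q}(\mf(\eta_1^0)),\qquad \inf\wt\rho^0>0,
\end{gathered}
\end{equation}
and are compatible with the boundary conditions:
\begin{gather}
\eta_1^0=\nabla_s\eta_1^0\cdot n_S=\eta_2^0=0\ \text{ on }\partial\ms,\qquad
\nabla_s\eta_2^0\cdot n_S=0\ \text{ on }\partial\ms\ \text{ in case \eqref{C}},
\label{d2}\\
\wt v^0=0\ \text{ on }\Gamma_0,\qquad
\wt v^0=\eta_2^0e_3\ \text{ on }\Gamma_S(\eta_1^0),\qquad
\partial_{\wt n}\wt\vartheta^0=0\ \text{ on }\partial\mf(\eta_1^0)
\ \text{ in case \eqref{C}}.\label{d3}
\end{gather}
Our geometric hypothesis is that
\begin{equation}\label{geo}
\text{for each $s\in\ms$, the segment from $(s,0)$ to $(s,\eta_1^0(s))$ does not meet
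$\Gamma_0$.}
\end{equation}

\begin{Theorem}\label{th:local}
Under \eqref{pq} and \eqref{d1}--\eqref{geo}, there is $T>0$, depending only on the
data, such that \eqref{sys}--\eqref{ic} has a unique strong solution on $[0,T]$.
\end{Theorem}

\begin{Theorem}\label{th:global}
Assume \eqref{pq}, let $\orh,\ot>0$, and let $\pi_0=-R_0\orh\ot$. There are $\beta,R>0$
with the following property. If the data satisfy \eqref{d1}--\eqref{d3}, and
$(\wt\rho^0-\orh,\wt v^0,\wt\vartheta^0-\ot,\eta_1^0,\eta_2^0)$ has norm at most $R$ in
the spaces of \eqref{d1}, then \eqref{sys}--\eqref{ic} has a unique global strong
solution. Moreover, for some constants $\rho_\infty$ and $\vartheta_\infty$,
\begin{equation}\label{decay}
\begin{gathered}
\rho-\rho_\infty\in W^{1,p}_\beta(\R_+;W^{1,q}(\mf)),\qquad
v,\ \vartheta-\vartheta_\infty\in W^{1,2}_{p,q,\beta}(\R_+;\mf),\\
\eta-(R_0\rho_\infty\vartheta_\infty+\pi_0)\phi\in W^{2,4}_{p,q,\beta}(\R_+;\ms).
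\end{gathered}
\end{equation}
\end{Theorem}

\begin{Remark}
These statements contain Theorems 1.1 and 1.2 of \cite{MT}.
\begin{enumerate}
\item In \cite{MT} one assumes $\eta_-<\eta_1^0<\eta_+$, where $\eta_-<0<\eta_+$ and the
open region between the graphs of $\eta_\pm$ meets $\partial\mf$ only along $\Gamma_S$.
This implies \eqref{geo}.
\item By Theorem~\ref{th:trace}(a), \eqref{decay} gives all the properties listed in
\cite[Theorem 1.2]{MT}:
\begin{gather*}
\rho\in C_b(W^{1,q}),\qquad \nabla\rho\in W^{1,p}_\beta(L^q),\qquad
\partial_t\rho\in L^p_\beta(W^{1,q}),\qquad v\in W^{1,2}_{p,q,\beta},\\
\vartheta\in C_b(B^{2-2/p}_{q,p}),\qquad \nabla\vartheta\in L^p_\beta(W^{1,q}),\qquad
\partial_t\vartheta\in L^p_\beta(L^q),\\
\eta\in C_b(B^{4-2/p}_{q,p}),\qquad \eta\in L^p_\beta(W^{4,q})+L^\infty(W^{4,q}),\qquad
\partial_t\eta\in W^{1,2}_{p,q,\beta}.
\end{gather*}
It also identifies the final shape of the plate. Uniqueness holds without any
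smallness or decay assumption on the competing solution.
\end{enumerate}
\end{Remark}

Several ideas in the proof come from earlier work. From \cite{MT} we keep the change of
variables, the order in which the uncoupled equations are solved, and the
fluid--structure operator, with its invariant subspace, its energy identity and its
relation to the Lam\'e and Stokes systems. Danchin and Tolksdorf \cite{DT} pass from
maximal regularity on a bounded interval to the half-line for a barotropic fluid in a
fixed domain, and we follow that order of argument. Seeking a solution as an unknown
equilibrium plus a decaying term is in the spirit of \cite{PSZ}. Truncating
nonlinearities in time and checking their smoothness in Banach algebras are standard
devices; see \cite{PS} for the latter.

Section~\ref{sec:back} lists the classical results we use and proves the product lemma.
Theorem~\ref{th:local} is proved in Section~\ref{sec:local} and Theorem~\ref{th:global}
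in Section~\ref{sec:global}. No result of \cite{MT} is assumed.

\section{Some background on linear problems}\label{sec:back}

We quote four groups of results. None of them involves a density equation or a
fluid--plate coupling. For the first, see \cite[\S III.4.10]{Amann},
\cite[Proposition 6.4]{DHP} and \cite[\S6.2 and Theorem 6.3.2]{PS}.

\begin{Theorem}[Traces]\label{th:trace}
Let $I=(0,T)$ with $T\leq\infty$.
\begin{enumerate}
\item[(a)] $W^{1,2}_{p,q}\hookrightarrow C_b(\overline I;B^{2-2/p}_{q,p})$ and
$W^{2,4}_{p,q}\hookrightarrow C_b(\overline I;B^{4-2/p}_{q,p})$. The map
$u\mapsto u(0)$ from $W^{1,2}_{p,q}$ to $B^{2-2/p}_{q,p}$ has a bounded right inverse.
\item[(b)] The map $u\mapsto\nabla u|_{\partial\mf}$ is bounded from
$W^{1,2}_{p,q}(I;\mf)$ to $\cG(I)$. Every $g\in{}_0\cG(I)$ equals $\partial_nu$ for some
$u\in W^{1,2}_{p,q}(I;\mf)$ with $u(0)=0$.
\end{enumerate}
\end{Theorem}

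Multiplication by $e^{\beta t}$ gives the weighted versions. In the next theorem, (a)
and (b) are special cases of \cite[Theorem 2.3]{DHP}; see also \cite[\S\S6.2--6.3]{PS}.
Part (c) is \cite[Theorem 5.1]{DS}, with the usual description of the space of initial
values \cite[\S4.3.3]{Tri}. The same results are the starting point of \cite{MT}.

\begin{Theorem}[Uncoupled evolution problems]\label{th:par}
Let $I=(0,T)$ with $T<\infty$. Let $E=-\sum a_{jk}\partial_j\partial_k+\sum b_j\partial_j$
have real matrix coefficients $a_{jk}\in W^{1,q}(\mf)$ and $b_j\in L^q(\mf)$. Assume that
$\sum a_{jk}\xi_j\xi_k$ is symmetric and positive definite on $\overline\mf$ for
$\xi\in\R^3\setminus\{0\}$. Let $f\in L^p(I;L^q(\mf))$. Each problem below has a unique
solution, which depends continuously on the data.
\begin{enumerate}
\item[(a)] Find $u\in W^{1,2}_{p,q}(I;\mf)$ with $\partial_tu+Eu=f$,
$u|_{\partial\mf}=0$ and $u(0)=u^0$. Here $u^0\in B^{2-2/p}_{q,p}(\mf)$ vanishes on
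$\partial\mf$.
\item[(b)] In the scalar case, find $u\in W^{1,2}_{p,q}(I;\mf)$ with
$\partial_tu+Eu=f$, $\bA\nabla u\cdot n=g$ and $u(0)=0$. Here $g\in{}_0\cG(I)$, and
$\bA\in W^{1,q}(\mf)$ is symmetric and positive definite on $\overline\mf$.
\item[(c)] Find $\eta\in L^p(I;W^{4,q}(\ms))\cap W^{1,p}(I;W^{2,q}_0(\ms))$ and
$\zeta\in L^p(I;W^{2,q}_0(\ms))\cap W^{1,p}(I;L^q(\ms))$ with
\[
\partial_t\eta-\zeta=k,\qquad \partial_t\zeta+\Delta_s^2\eta-\Delta_s\zeta=h,\qquad
(\eta,\zeta)(0)=(\eta_1^0,\eta_2^0).
\]
Here $k\in L^p(I;W_0^{2,q}(\ms))$, $h\in L^p(I;L^q(\ms))$, and $\eta_1^0,\eta_2^0$ are as
in \eqref{d1}--\eqref{d2}.
\end{enumerate}
\end{Theorem}

The stationary results belong to the theory of \cite{ADN}. For (b) see also
\cite[\S3]{DT}, and for (c) see \cite[Chapter I, Proposition 2.3]{Temam}. Write
$W^{2,q}_D=W^{2,q}(\mf)\cap W_0^{1,q}(\mf)$.

\begin{Theorem}[Stationary problems]\label{th:ell}
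\leavevmode
\begin{enumerate}
\item[(a)] The maps $\Delta_s^2:W^{4,q}(\ms)\cap W^{2,q}_0(\ms)\to L^q(\ms)$ and
$1-\Delta:\{u\in W^{2,q}(\mf)\,;\,\partial_nu=0\}\to L^q(\mf)$ are isomorphisms.
\item[(b)] If $\Re z\geq0$, then $-\mu\Delta-z\nabla\div:W^{2,q}_D\to L^q(\mf)$ is an
isomorphism.
\item[(c)] The Stokes map $(\rho,u)\mapsto(\div u,-\mu\Delta u+\nabla\rho)$, from
$W^{1,q}(\mf)\times W^{2,q}_D$ to $W^{1,q}(\mf)\times L^q(\mf)$, has kernel spanned by
$(1,0)$ and range $\{(f_1,f_2)\,;\,\int_\mf f_1=0\}$.
\end{enumerate}
\end{Theorem}

An operator $A$ in a Banach space $Y$ has \emph{maximal regularity on $(0,T)$} if, for
each $f\in L^p(0,T;Y)$, the problem $Z'=AZ+f$, $Z(0)=0$ has a unique solution in
$W^{1,p}(0,T;Y)\cap L^p(0,T;D(A))$.

\begin{Theorem}[Dore]\label{th:dore}
Let $A$ be closed and densely defined, with maximal regularity on some bounded interval.
Then $A$ generates an analytic semigroup. If the spectrum of $A$ lies in
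$\{\Re\lambda<0\}$, there is $\beta>0$ such that $f\in L^p_\beta(\R_+;Y)$ implies
$Z\in W^{1,p}_\beta(\R_+;Y)\cap L^p_\beta(\R_+;D(A))$.
\end{Theorem}

See \cite[\S2]{Dore}. The last assertion is \cite[Theorem 2.4]{Dore} applied to
$A+\beta$. Indeed, the type of an analytic semigroup equals its spectral bound. That
bound is negative here, because the spectrum meets every closed right half-plane in a
compact set.

All our nonlinear estimates come from the next lemma. Let $\cM(I)$ be the space of
bounded, uniformly $\frac12$-H\"older functions from $\overline I$ to $W^{1,q}(\mf)$, and
put $r=pq/3$. Note that $r>p$.

\begin{Lemma}\label{lem:prod}
Let $I=(0,1)$ or $I=\R_+$.
\begin{enumerate}
\item[(a)] $\cM$ is a Banach algebra, and $a\mapsto1/a$ is smooth on its open subset
$\{\inf a>0\}$. Moreover $W^{1,p}(I;W^{1,q}(\mf))\hookrightarrow\cM$, and
\begin{equation}\label{prim}
\Big\|\int_0^tf\,\Big\|_{\cM}\leq\|f\|_{L^1(I;W^{1,q})}+\|f\|_{L^2(I;W^{1,q})}.
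\end{equation}
\item[(b)] The product is bounded from $\cM\times Y$ to $Y$ when $Y$ is
$L^p(I;L^q(\mf))$, $L^p(I;W^{1,q}(\mf))$, $\cG(I)$, or a weighted version of one of these.
\item[(c)] $\|u\|_{L^\infty(I;W^{1,q})}+\|\nabla u\|_{L^r(I;C(\overline\mf))}
\leq C\|u\|_{W^{1,2}_{p,q}(I;\mf)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $q>3$, the space $W^{1,q}(\mf)$ is an algebra embedded in $C(\overline\mf)$.
Hence $\cM$ is an algebra. If $\inf a>0$, the identity
$1/a(t)-1/a(t')=(a(t')-a(t))/(a(t)a(t'))$ shows that $1/a\in\cM$, and inversion is
smooth in any Banach algebra. The other two claims follow from H\"older's inequality and
$p>2$.

(b) The algebra $W^{1,q}(\mf)$ acts on $L^q(\mf)$, on itself and on its trace space, so
only $F^\sigma_{p,q}$ needs an argument. Extend $a\in\cM$ to $\R$ by its endpoint values.
By \cite[Proposition 2.3]{MV}, an equivalent norm on
$F^\sigma_{p,q}(\R;L^q(\partial\mf))$ is
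\[
\|g\|_{L^p(L^q)}+\bigg\|\bigg(\int_0^\infty\Big(\tau^{-1-\sigma}\int_{|h|\leq\tau}
\|g(\cdot+h)-g\|_{L^q}\rd h\Big)^q\frac{{\rm d}\tau}{\tau}\bigg)^{1/q}\bigg\|_{L^p(\R)}.
\]
We have
\[
\|(ag)(t+h)-(ag)(t)\|_{L^q}\leq C\|a\|_{\cM}
\big(\|g(t+h)-g(t)\|_{L^q}+\min(1,|h|^{1/2})\|g(t)\|_{L^q}\big).
\]
This gives the claim, since
$\int_0^\infty\tau^{-\sigma q-1}\min(1,\tau^{q/2})\rd\tau<\infty$ for $0<\sigma<\frac12$.

(c) The first term is controlled by Theorem~\ref{th:trace}(a), because
$B^{2-2/p}_{q,p}\hookrightarrow W^{1,q}$. For the second, raise the Gagliardo--Nirenberg
inequality $\|\nabla u\|_{L^\infty}\leq C\|u\|_{W^{1,q}}^{1-3/q}\|u\|_{W^{2,q}}^{3/q}$ to
the power $r$ and integrate in time.
\end{proof}

\section{Local in time existence}\label{sec:local}

\subsection{Change of variables}\label{sec:cov}
Let $K$ be the union of the segments in \eqref{geo} for $s\in\overline\ms$, and let
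$\Gamma'$ be the closure of $\Gamma_0\cap(\ms\times\R)$. Near each point of
$\overline{\Gamma_S}$ the surface $\partial\mf$ is a graph over the horizontal plane, so
$\Gamma'$ misses $\overline{\Gamma_S}$. Thus $\Gamma'\subset\Gamma_0$, and the compact
sets $K$ and $\Gamma'$ are disjoint. Choose $\chi\in C_c^\infty(\R^3)$ equal to $1$ near
$K$ and to $0$ on $\Gamma'$. For a function $\zeta$ on $\ms$, extended by zero, put
\[
(\cT\zeta)(y)=\chi(y)\,\zeta(y_1,y_2)\,e_3 .
\]
This field equals $\zeta e_3$ on $\Gamma_S$ and vanishes on $\Gamma_0$. The map $\cT$ is
bounded from $L^q(\ms)$ to $L^q(\mf)$ and from $W^{2,q}_0(\ms)$ to $W^{2,q}(\mf)$.

The function $\eta_1^0$ is clamped and belongs to $W^{3,q}(\ms)\subset C^2(\overline\ms)$.
So the field $\cT\eta_1^0$ is $C^{1,1}$ with compact support. Its flow at time one is a
$C^{1,1}$-diffeomorphism $X^0$ of $\R^3$ with positive Jacobian. It fixes $\Gamma_0$ and
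sends $(s,0)$ to $(s,\eta_1^0(s))$, hence $X^0(\mf)=\mf(\eta_1^0)$. Composition with
$X^0$ preserves $L^q$, $W^{1,q}$, $W^{2,q}$ and, by interpolation, $B^{2-2/p}_{q,p}$. For
all sufficiently small $\eta_1^0$, condition \eqref{geo} holds and a single $\chi$ can be
used. In that case Gronwall's lemma gives
\begin{equation}\label{X0}
\|X^0-\Id\|_{W^{2,\infty}(\R^3)}\leq C\|\eta_1^0\|_{C^2(\overline\ms)} .
\end{equation}

Consider a strong solution, written in the variables \eqref{lag}. Let
$\rho^0,v^0,\vartheta^0$ be the data composed with $X^0$. Put $Q=\nabla X$,
$Q^0=\nabla X^0$, $m=\rho^0\det Q^0$, and
\[
J=\det Q,\quad \bB=\Cof Q,\quad \bA=J^{-1}\bB^\top\bB,\quad
\Sigma=\bS(\nabla v\,Q^{-1})\bB,\quad \pi=R_0\rho\vartheta+\pi_0 .
\]
Since $\partial_tJ=\bB:\nabla v$, the continuity equation takes either of the forms
\begin{equation}\label{mass}
\partial_t\rho+\rho J^{-1}\bB:\nabla v=0,\quad\rho(0)=\rho^0
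\qquad\Longleftrightarrow\qquad \rho=m/J .
\end{equation}
Multiply the other two fluid equations by $J$ and use Piola's identity $\div\bB=0$. On the
boundary, $\bB n$ is parallel to $\wt n\circ X$, and on $\Gamma_S$ we have
$\bB e_3=\partial_1X\times\partial_2X=[-\nabla_s\eta,1]^\top$. For $U=(v,\vartheta,\eta)$
we obtain
\begin{equation}\label{L}
\cP(m,Q)U=\cN(\rho,Q,U),\qquad Q=Q^0+\int_0^t\nabla v,\qquad \rho=m/J,\qquad
U|_{t=0}=U^0 .
\end{equation}
Here $U|_{t=0}=(v,\vartheta,\eta,\partial_t\eta)(0)$,
$U^0=(v^0,\vartheta^0,\eta_1^0,\eta_2^0)$, and
\[
\cP(m,Q)U=\begin{bmatrix}
m\,\partial_tv-\div\Sigma\\
c_vm\,\partial_t\vartheta-\kappa\div(\bA\nabla\vartheta)\\
\bA\nabla\vartheta\cdot n|_{\partial\mf}\\
\partial_{tt}\eta+\Delta_s^2\eta-\Delta_s\partial_t\eta
\end{bmatrix},\qquad
\cN(\rho,Q,U)=\begin{bmatrix}
-\bB\nabla\pi\\ (\Sigma-\pi\bB):\nabla v\\ 0\\ (\pi-\Sigma_{33})|_{\Gamma_S}
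\end{bmatrix}.
\]
The remaining boundary conditions are linear, and we build them into the solution space:
\begin{align*}
\cE(I)&=\big\{(v,\vartheta,\eta)\,;\ v,\vartheta\in W^{1,2}_{p,q}(I;\mf),\
\eta\in W^{2,4}_{p,q}(I;\ms)\text{ clamped},\
v=\cT\partial_t\eta\text{ on }\partial\mf\big\},\\
\cR(I)&=L^p(I;L^q(\mf))\times L^p(I;L^q(\mf))\times\cG(I)\times L^p(I;L^q(\ms)).
\end{align*}
We write ${}_0\cE$ for the subspace where $U|_{t=0}=0$, and ${}_0\cR$ for the subspace
where the third component is in ${}_0\cG$. With $\bA^0$ the value of $\bA$ at $Q^0$, the
data satisfy
\begin{equation}\label{dL}
\begin{gathered}
v^0,\vartheta^0\in B^{2-2/p}_{q,p}(\mf),\qquad
\eta_1^0,\eta_2^0\text{ as in \eqref{d1}--\eqref{d2}},\\
v^0=\cT\eta_2^0\ \text{ on }\partial\mf,\qquad
\bA^0\nabla\vartheta^0\cdot n=0\ \text{ in case \eqref{C}}.
\end{gathered}
\end{equation}

By a solution of \eqref{L} on $[0,T]$ we mean $U\in\cE(0,T)$ satisfying \eqref{L} with
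$\inf J>0$. Such a solution gives back a strong solution provided that
\begin{equation}\label{small}
\sup_{t\leq T}\Big\|\int_0^tv\,\Big\|_{W^{2,q}(\mf)}\leq\delta ,
\end{equation}
where $\delta>0$ depends only on $\mf$, $q$ and a Lipschitz bound for $(X^0)^{-1}$. To see
this, extend $\int_0^tv$ to a small element of $W^{2,q}(\R^3)\subset C^1_b(\R^3)$. Then
$X(t)=X^0+\int_0^tv$ is a $C^1$-diffeomorphism of $\R^3$. It fixes $\Gamma_0$ and sends
$(s,0)$ to $(s,\eta(t,s))$. Hence there is no contact, $X(t)$ maps $\mf$ onto
$\mf(\eta(t))$, and the computation above can be reversed. Finally, $\rho=m/J$ is positive
and belongs to $W^{1,p}(0,T;W^{1,q}(\mf))$.

Since \eqref{small} holds for small $T$, Theorem~\ref{th:local} is a consequence of the
following result.

\begin{Theorem}\label{th:L}
Let $m,Q^0\in W^{1,q}(\mf)$, with $m>0$ and $\det Q^0>0$ on $\overline\mf$, and let $U^0$
satisfy \eqref{dL}. Then \eqref{L} has a solution on some interval $[0,T]$. Any two
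solutions agree on their common interval of existence.
\end{Theorem}

\subsection{Maximal \texorpdfstring{$L^p$--$L^q$}{Lp-Lq} regularity of the principal part}
The substitution $u=v-\cT\partial_t\eta$ turns the kinematic condition into
$u|_{\partial\mf}=0$. In the variables $(u,\vartheta,\eta)$, the space $\cE$ is thus a
product of three independent spaces. We extend and cut off its elements in time by doing
so in each factor.

\begin{Lemma}\label{lem:lin}
Assume the hypotheses of Theorem~\ref{th:L}, and put $\cP_0=\cP(m,Q^0)$.
\begin{enumerate}
\item[(a)] There is $U_*\in\cE(\R_+)$, vanishing for $t\geq1$, with $U_*|_{t=0}=U^0$ and
$\|U_*\|_{\cE}\leq C\|U^0\|$. The constant does not depend on $m$ or $Q^0$.
\item[(b)] For $T<\infty$, the map $\cP_0:{}_0\cE(0,T)\to{}_0\cR(0,T)$ is an isomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take $\eta$ from Theorem~\ref{th:par}(c) and $\vartheta$ from
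Theorem~\ref{th:trace}(a). Take $u$ from Theorem~\ref{th:par}(a), with $E=-\Delta$ and
$u^0=v^0-\cT\eta_2^0$. Then cut off in time.

(b) Solve for $\eta$, then for $u$, and separately for $\vartheta$, by parts (c), (a) and
(b) of Theorem~\ref{th:par}. The coefficients have the required regularity, and $\bA^0$
is symmetric and positive definite. The principal symbol of the equation for $u$ is
\[
\frac{\det Q^0}{m}\big(\mu|\omega|^2I_3+(\mu+\alpha)\,\omega\otimes\omega\big),
\qquad\omega=(Q^0)^{-\top}\xi,
\]
which is symmetric and positive definite because $\mu+\alpha>0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:L}}
We first record what Lemma~\ref{lem:prod} says about $\cP$ and $\cN$.

\begin{Lemma}\label{lem:nl}
Let $m,\rho,Q\in\cM(I)$ with $\inf\det Q>0$.
\begin{enumerate}
\item[(a)] For $I=(0,1)$, the operator $\cP(m,Q):\cE\to\cR$ is bounded and depends
smoothly on $(m,Q)$. The same holds for $I=\R_+$ in the weighted spaces.
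\item[(b)] For $I=(0,1)$, the nonzero components of $\cN$ take values in $L^r(I;L^q)$.
They are bounded and Lipschitz when $(\rho,Q)$ stays near a given point and $U$ stays in
a bounded subset of $\cE$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:prod}(a), the coefficients $J^{-1}$, $\bB$, $Q^{-1}$ and $\bA$ are
smooth $\cM$-valued functions of $Q$. Part (a) now follows from Lemma~\ref{lem:prod}(b)
and Theorem~\ref{th:trace}(b).

By Lemma~\ref{lem:prod}(c) we have $\pi\in L^\infty(W^{1,q})$, and both $\nabla v$ and
$\Sigma$ lie in $L^\infty(L^q)\cap L^r(C(\overline\mf))$. So each term of $\cN$ is a
bounded multilinear expression in $\rho$, $\bB$, $Q^{-1}$ and copies of $U$, with values
in $L^r(L^q)$. This proves (b).
\end{proof}

\textbf{Step 1: existence.} We work on $I=(0,1)$ and let $T\in(0,1)$ enter only as a
parameter. For $U\in\cE$, stop the flow at time $T$ and switch off the lower order terms:
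\[
Q_T=Q^0+\int_0^{\min(t,T)}\nabla v,\qquad
\cN_T(U)=\big(\cP_0-\cP(m,Q_T)\big)U+\mathbf 1_{(0,T)}\,\cN\Big(\frac m{\det Q_T},Q_T,U\Big).
\]
By \eqref{prim}, the linear map $U\mapsto Q_T-Q^0$ from $\cE$ to $\cM$ has norm at most
$CT^{1/2-1/p}$. Multiplication by $\mathbf 1_{(0,T)}$ from $L^r(I)$ to $L^p(I)$ has norm
$T^{1/p-1/r}$. Lemma~\ref{lem:nl} therefore shows that, on any fixed ball of $\cE$, the
map $\cN_T$ is defined for small $T$, and its supremum and Lipschitz constant in $\cR$
tend to $0$ with $T$. Its values are in ${}_0\cR$, because $Q_T(0)=Q^0$.

Let $\Lambda:{}_0\cR\to{}_0\cE$ be the inverse of $\cP_0$. By \eqref{dL} we have
$\cP_0U_*\in{}_0\cR$, so we may define
\[
\Phi_T(U)=U_*+\Lambda\big(\cN_T(U)-\cP_0U_*\big).
\]
Fix any $L>\|U_*-\Lambda\cP_0U_*\|_{\cE}$. For small $T$, the map $\Phi_T$ is a
contraction of the ball $\{\|U\|_{\cE}\leq L\}$ into itself. Its fixed point satisfies
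$\cP_0U=\cN_T(U)$ and $U|_{t=0}=U^0$. On $(0,T)$ this is \eqref{L}.

\textbf{Step 2: uniqueness.} Given two solutions, restrict or extend them to elements of
$\cE(0,1)$. Choose $L$ larger than both norms, and then $T$ so small that both solve
\eqref{L} on $(0,T)$ and Step 1 applies. Let $U$ be either of them. If $V$ is in the ball
and $V=U$ on $(0,T)$, then $\cN_T(V)=\cP_0U$ on $(0,T)$. Hence $\Phi_T(V)=U$ on $(0,T)$,
by the injectivity in Lemma~\ref{lem:lin}(b). All iterates $\Phi_T^k(U)$ thus agree with
$U$ on $(0,T)$, and so does their limit, the unique fixed point. The two solutions
therefore agree on $[0,T]$.

Let $[0,t_0]$ be the largest interval on which they agree. By Theorem~\ref{th:trace}(a),
the triple $m$, $Q(t_0)$, $U|_{t=t_0}$ again satisfies the hypotheses of
Theorem~\ref{th:L}. Restarting the argument at $t_0$ shows that $t_0$ is the end of the
common interval of existence. \qed

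\section{Global in time existence}\label{sec:global}

From now on $I=\R_+$ and $\pi_0=-R_0\orh\ot$. The cut-off $\chi$ is fixed as in
\eqref{X0}.

\subsection{Linearization}
The density and the temperature need not return to $\orh$ and $\ot$, and the residual
pressure bends the plate by a multiple of $\phi$. We include these limits in the space of
unknowns $W=(\rho,U)=(\rho,v,\vartheta,\eta)$, and we allow a constant load on the plate.
For $\beta>0$ let
\begin{align*}
\cW&=\big(W^{1,p}_\beta(\R_+;W^{1,q}(\mf))\times\cE_\beta\big)
   \oplus\{(a,0,b,c\phi)\,;\,a,b,c\in\R\},\\
\cY&=\big(L^p_\beta(\R_+;W^{1,q}(\mf))\times\cR_\beta\big)
   \oplus\{(0,0,0,0,c)\,;\,c\in\R\}.
\end{align*}
Here $\cE_\beta$ and $\cR_\beta$ are defined like $\cE$ and $\cR$, with weighted spaces
for the components and the same boundary conditions. The subspace ${}_0\cW$ is given by
$\rho(0)=0$ and $U|_{t=0}=0$. The subspace ${}_0\cY$ is given by requiring the Neumann
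component to lie in ${}_0\cG_\beta$.

We treat $m,Q^0\in W^{1,q}(\mf)$ as parameters. With $Q=Q^0+\int_0^t\nabla v$, put
\[
\Psi(m,Q^0,W)=\big(\partial_t\rho+\rho J^{-1}\bB:\nabla v,\ \ \cP(m,Q)U-\cN(\rho,Q,U)\big),
\qquad \overline W=(\orh,0,\ot,0).
\]

\begin{Lemma}\label{lem:Psi}
Near $(\orh,I_3,\overline W)$, the map $\Psi$ is smooth with values in $\cY$. It vanishes
at this point, and its derivative there with respect to $W$ is
\[
\cL W=\begin{bmatrix}
\partial_t\rho+\orh\div v\\
\orh\,\partial_tv-\div\bS(\nabla v)+\nabla\varpi\\
c_v\orh\,\partial_t\vartheta-\kappa\Delta\vartheta\\
\partial_n\vartheta\\
\partial_{tt}\eta+\Delta_s^2\eta-\Delta_s\partial_t\eta
  +(\bS(\nabla v)_{33}-\varpi)|_{\Gamma_S}
\end{bmatrix},
\qquad\varpi=R_0(\ot\rho+\orh\vartheta).
\]
\end{Lemma}

\begin{proof}
Since $L^p_\beta\subset L^1\cap L^2$, Lemma~\ref{lem:prod}(a) shows that $\rho,Q\in\cM$
are bounded linear functions of $(Q^0,W)$. The first component of $\Psi$ is then smooth
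by Lemma~\ref{lem:prod}(b). The term $\cP(m,Q)U$ is smooth by Lemma~\ref{lem:nl}(a),
together with $\cP(m,Q)(0,b,c\phi)=(0,0,0,c)$.

Let $a$ and $b$ be the constant parts of $\rho$ and $\vartheta$. From
$\rho\vartheta=ab+b(\rho-a)+\rho(\vartheta-b)$ we see that $\pi$ is a continuous
polynomial in $W$ with values in $L^p_\beta(W^{1,q})\oplus\R$. This handles
$\bB\nabla\pi$ and $\pi|_{\Gamma_S}$. The remaining terms of $\cN$ are bounded multilinear
expressions with values in $L^p_\beta(L^q)$, because $\Sigma-\pi\bB\in L^\infty(L^q)$ and
$\nabla v,\Sigma\in L^p_\beta(C(\overline\mf))$.

At $\overline W$ the quantities $v$, $\nabla\vartheta$ and $\pi$ vanish. So variations of
$Q$ do not contribute to the derivative, and neither does $(\Sigma-\pi\bB):\nabla v$. The
formula for $\cL$ follows.
\end{proof}

\subsection{The fluid--structure operator}
Write $Z=(\rho,v,\vartheta,\eta,\zeta)$, where $\zeta$ stands for $\partial_t\eta$. Let
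\[
\cX=W^{1,q}(\mf)\times L^q(\mf)\times L^q(\mf)\times W^{2,q}_0(\ms)\times L^q(\ms).
\]
Let $\cD$ be the Banach space of those $Z\in\cX$ for which
\[
v,\vartheta\in W^{2,q}(\mf),\quad \eta\in W^{4,q}(\ms),\quad \zeta\in W_0^{2,q}(\ms),
\qquad v=\cT\zeta\ \text{ and }\ \partial_n\vartheta=0\ \text{ on }\partial\mf .
\]
Using $u=v-\cT\zeta$ as a variable, one sees that $\cD$ is dense in $\cX$. Define
$\cA=\cA_1+\cA_2:\cD\to\cX$ by
\[
\cA_1Z=\begin{bmatrix}
-\orh\div v\\ \orh^{-1}\div\bS(\nabla v)\\ \kappa(c_v\orh)^{-1}\Delta\vartheta\\
\zeta\\ -\Delta_s^2\eta+\Delta_s\zeta
\end{bmatrix},\qquad
\cA_2Z=\begin{bmatrix}
0\\ -\orh^{-1}\nabla\varpi\\ 0\\ 0\\ (\varpi-\bS(\nabla v)_{33})|_{\Gamma_S}
\end{bmatrix}.
\]
We complexify these spaces in spectral statements. Set
\[
\cK=\big\{(a,0,b,R_0(\ot a+\orh b)\phi,0)\,;\ a,b\text{ constant}\big\},\qquad
\cX_0=\Big\{Z\in\cX\,;\ \int_\mf\rho+\orh\int_\ms\eta=\int_\mf\vartheta=0\Big\}.
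\]
Then $\cA\cK=\{0\}$, and $\cA\cD\subset\cX_0$ by the divergence theorem. An element of
$\cK\cap\cX_0$ has $b=0$ and $a(|\mf|+R_0\orh\ot\int_\ms\phi)=0$, so it vanishes by
\eqref{phi}. Since $\cK$ has dimension two and $\cX_0$ has codimension two,
\begin{equation}\label{split}
\cX=\cK\oplus\cX_0,\qquad \cA=0\oplus\cA_0,
\end{equation}
where $\cA_0$ is the restriction of $\cA$ to $\cD\cap\cX_0$.

\begin{Proposition}\label{pr:spec}
If $\Re\lambda\geq0$, then $\lambda-\cA_0:\cD\cap\cX_0\to\cX_0$ is an isomorphism.
\end{Proposition}

\begin{proof}
\textbf{Step 1: the index is zero.} By Rellich's theorem and the compactness of the trace
$W^{1,q}(\mf)\to L^q(\Gamma_S)$, the following terms of $\lambda-\cA:\cD\to\cX$ are
compact: $\lambda v$ and $\nabla\vartheta$ in the second row, any multiple of $\vartheta$
in the third, $\lambda\eta$ in the fourth, and $\lambda\zeta$ and the whole fluid load in
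the fifth. Up to these terms and to constant factors in the rows, $(\lambda-\cA)Z$ is
\[
\big(\lambda\rho+\orh\div v,\ \ -\div\bS(\nabla v)+R_0\ot\nabla\rho,\ \
\vartheta-\Delta\vartheta,\ \ -\zeta,\ \ \Delta_s^2\eta-\Delta_s\zeta\big).
\]
In the variables $\zeta$, $\eta$, $\vartheta$, $(\rho,u)$ this map is triangular. Its first
three diagonal blocks, $-\Id$, $\Delta_s^2$ and $1-\Delta$, are invertible by
Theorem~\ref{th:ell}(a). The last block, defined on $W^{1,q}(\mf)\times W^{2,q}_D$, is
\[
(\rho,u)\longmapsto\big(\lambda\rho+\orh\div u,\ \
-\mu\Delta u-(\mu+\alpha)\nabla\div u+R_0\ot\nabla\rho\big).
\]
If $\lambda\neq0$, eliminating $\rho$ shows that this block is invertible, by
Theorem~\ref{th:ell}(b) with $z=\mu+\alpha+R_0\orh\ot/\lambda$. If $\lambda=0$, add
$(\mu+\alpha)/\orh$ times the gradient of the first row to the second. Up to scaling, this
gives the Stokes map, which has index zero by Theorem~\ref{th:ell}(c). Thus $\lambda-\cA$
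is Fredholm of index zero, and by \eqref{split} so is $\lambda-\cA_0$.

\textbf{Step 2: injectivity.} Let $\cA Z=\lambda Z$ with $Z\in\cD\cap\cX_0$. The norms in
this step are $L^2$ norms, which are finite because $q>2$. The third row gives
$c_v\orh\lambda\|\vartheta\|^2+\kappa\|\nabla\vartheta\|^2=0$. As $\vartheta$ has mean zero,
$\vartheta=0$.

Test the second row with $\orh v$ and the fifth with $\zeta$, and add. The boundary terms
cancel, since $v=\cT\zeta$ on $\partial\mf$. Using $\orh\div v=-\lambda\rho$ and
$\zeta=\lambda\eta$, and taking real parts, we get
\[
\Re\lambda\,\Big(\frac{R_0\ot}{\orh}\|\rho\|^2+\orh\|v\|^2+\|\Delta_s\eta\|^2+\|\zeta\|^2\Big)
+2\mu\|\mathbb Dv\|^2+\alpha\|\div v\|^2+\|\nabla_s\zeta\|^2=0 .
\]
Since $\mu>0$ and $\alpha+\frac23\mu>0$, this forces $\zeta=0$ and $\mathbb Dv=0$. Then
$v$ vanishes on $\partial\mf$, so $v=0$. The second row now says that $\rho$ is constant,
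and the fifth that $\eta=R_0\ot\rho\,\phi$. Hence $Z\in\cK\cap\cX_0=\{0\}$.
\end{proof}

In particular $1-\cA:\cD\to\cX$ is an isomorphism. So $\cA$ is closed in $\cX$, and its
graph norm is equivalent to the norm of $\cD$.

\subsection{Maximal \texorpdfstring{$L^p$--$L^q$}{Lp-Lq} regularity of the linearized system}

\begin{Theorem}\label{th:iso}
There is $\beta>0$ such that $\cL:{}_0\cW\to{}_0\cY$ is an isomorphism.
\end{Theorem}

\begin{proof}
\textbf{Step 1: a short interval.} The operator $\cA_1$ has maximal regularity on every
bounded interval. Indeed, Theorem~\ref{th:par} gives successively $(\eta,\zeta)$,
$v-\cT\zeta$ and $\vartheta$, and $\rho$ is then found by integrating in time.

Let $T\leq1$ and $f\in L^p(0,T;\cX)$. Extend $f$ by zero to $(0,1)$, and let $\Lambda_1f$
be the solution of $Z'=\cA_1Z+f$, $Z(0)=0$. By Lemma~\ref{lem:prod}(c),
\[
\|\cA_2\Lambda_1f\|_{L^p(0,T;\cX)}\leq T^{1/p-1/r}\|\cA_2\Lambda_1f\|_{L^r(0,1;\cX)}
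\leq CT^{1/p-1/r}\|f\|_{L^p(0,T;\cX)} .
\]
So $(\partial_t-\cA)\Lambda_1=\Id-\cA_2\Lambda_1$ is invertible on $L^p(0,T;\cX)$ for small
$T$. This means that $\cA$ has maximal regularity on $(0,T)$. By \eqref{split}, so does
$\cA_0$.

\textbf{Step 2: the half-line.} By Proposition~\ref{pr:spec}, Theorem~\ref{th:dore}
applies to $\cA_0$ and provides $\beta>0$. We claim that for $f\in L^p_\beta(\R_+;\cX)$ the
unique solution of $Z'=\cA Z+f$, $Z(0)=0$ satisfies
\begin{equation}\label{half}
Z\in\cK+\big(W^{1,p}_\beta(\R_+;\cX)\cap L^p_\beta(\R_+;\cD)\big).
\end{equation}
For the $\cX_0$-component this is Theorem~\ref{th:dore}. If $f_\cK$ denotes the
$\cK$-component of $f$, that of $Z$ is $\int_0^\infty f_\cK-\int_t^\infty f_\cK$. The last
integral belongs to $W^{1,p}_\beta(\R_+;\cK)$ by Young's inequality.

\textbf{Step 3: general data.} Let $f\in{}_0\cY$ have Neumann component $g$ and constant
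load $c$. By Theorem~\ref{th:trace}(b), there is
$\vartheta_1\in W^{1,2}_{p,q,\beta}(\R_+;\mf)$ with $\vartheta_1(0)=0$ and
$\partial_n\vartheta_1=g$. Fix a smooth function $\psi(t)$ equal to $0$ near $t=0$ and to
$1$ for $t\geq1$, and set
\[
W_1=\big(0,\ c\psi'\,\cT\phi,\ \vartheta_1,\ c\psi\,\phi\big)\in{}_0\cW .
\]
Then $f-\cL W_1$ has zero Neumann component and, since $\Delta_s^2\phi=1$, zero constant
load. We may therefore assume that $f=(f_1,f_2,f_3,0,h)$ with $h\in L^p_\beta(L^q)$.

For such data, the equation $\cL W=f$ in ${}_0\cW$ is the problem of Step 2 for
$Z=(W,\partial_t\eta)$, with right-hand side $(f_1,f_2/\orh,f_3/(c_v\orh),0,h)$. By
\eqref{half}, its unique solution gives an element of ${}_0\cW$. So the bounded operator
$\cL$ is bijective.
\end{proof}

\subsection{Proof of Theorem \ref{th:global}}
Take $\beta$ from Theorem~\ref{th:iso}, and let $N$ be the norm of
$\cL^{-1}:{}_0\cY\to{}_0\cW$. By Lemma~\ref{lem:Psi}, for every small $\varepsilon>0$,
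\begin{equation}\label{near}
\|D_W\Psi(m,Q^0,W)-\cL\|\leq\frac1{2N}\quad\text{if}\quad
\|m-\orh\|_{W^{1,q}},\ \|Q^0-I_3\|_{W^{1,q}},\ \|W-\overline W\|_{\cW}\leq2\varepsilon .
\end{equation}

Given data as in the theorem, put $Q^0=\nabla X^0$ and $m=\rho^0\det Q^0$. Let $U_*$ be
the lifting of $(v^0,\vartheta^0-\ot,\eta_1^0,\eta_2^0)$ from Lemma~\ref{lem:lin}(a), and
set
\[
W_*=\overline W+\big((1-\psi)(\rho^0-\orh),\,U_*\big).
\]
By \eqref{X0}, the triple $(m,Q^0,W_*)$ is within $CR$ of $(\orh,I_3,\overline W)$. We
choose $R$ so small that $CR\leq\varepsilon$ and
$\|\Psi(m,Q^0,W_*)\|_{\cY}\leq\varepsilon/(2N)$.

Let $V\in{}_0\cW$ with $\|V\|_\cW\leq\varepsilon$. In case \eqref{C}, the Neumann component
of $\Psi(m,Q^0,W_*+V)$ takes the value $\bA^0\nabla\vartheta^0\cdot n=0$ at $t=0$. So in
either case $\Psi(m,Q^0,W_*+V)\in{}_0\cY$, and the map
\[
V\longmapsto V-\cL^{-1}\Psi(m,Q^0,W_*+V)
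\]
is well defined on this ball. It is $\frac12$-Lipschitz by \eqref{near}, and it moves the
origin by at most $\varepsilon/2$. It therefore has a fixed point $V$.

The function $W=W_*+V$ takes the prescribed initial values and satisfies
$\Psi(m,Q^0,W)=0$. By \eqref{mass}, it solves \eqref{L} on $\R_+$. We have
$\|v\|_{L^1(\R_+;W^{2,q})}\leq C\varepsilon$, and the number $\delta$ in \eqref{small} is
uniform for small data by \eqref{X0}. So \eqref{small} holds for all times if
$\varepsilon$ was chosen small enough, and we obtain a global strong solution. It is
unique by Theorem~\ref{th:L}.

Finally, let $(\rho_\infty,0,\vartheta_\infty,c\phi)$ be the constant part of $W\in\cW$.
The constant part of the last component of $\Psi=0$ reads
$c=R_0\rho_\infty\vartheta_\infty+\pi_0$. This proves \eqref{decay}. \qed

\end{document}
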